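\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\bP{\mathbf{P}}
\def\bQ{\mathbf{Q}}
\def\bn{\mathbf{n}}
\def\f{\mathcal{F}}
\def\B{\mathcal{B}}
\def\LL{\mathcal{L}}
\def\dd{\mathrm{d}}
\def\II{\mathrm{i}}
\def\one{\mathbf{1}}
\def\ve{\varepsilon}
\def\wh{\widehat}

\title{Areas of spheres in the Brownian plane as a Doob transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Gall proved that the area of spheres in the Brownian plane and its derivative form a Markov process, which solves an explicit stochastic differential equation. We give a short proof that uses no time reversal, time change or ergodic theory. It identifies this process as a Doob transform of the diffusion governing the local times of Brownian motion indexed by the Brownian tree.
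\end{abstract}

\section{Introduction}
\label{intro}

The Brownian plane, introduced by Curien and Le Gall \cite{plane}, is the scale invariant random surface that describes large distances in the uniform infinite planar quadrangulation. It carries a distance $D_\infty$, a volume measure $\mathrm{Vol}$ and a distinguished point $\rho$. Its profile of distances is the measure $\Gamma$ on $\R_+$ given by
$$\Gamma(A):=\mathrm{Vol}(\{m: D_\infty(\rho,m)\in A\}).$$
The three statements below are the main results of Le Gall's paper \cite{area}. Our purpose is to give them a simpler proof.

\begin{proposition}
\label{density}
Almost surely, $\Gamma$ has a continuously differentiable density $(L^\infty_t)_{t\geq 0}$, which is positive on $(0,\infty)$. Both $L^\infty$ and its derivative $\dot L^\infty$ vanish at $0$.
\end{proposition}

One thinks of $L^\infty_t$ as the area of the sphere of radius $t$ around $\rho$. We write $(\f_t)_{t\geq 0}$ for the completed natural filtration of $L^\infty$.

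\begin{theorem}
\label{Markov}
The pair $(L^\infty_t,\dot L^\infty_t)_{t\geq 0}$ is a time-homogeneous $(\f_t)$-Markov process.
\end{theorem}

For $a>0$, let $p_a$ be the spectrally positive stable density of index $3/2$ defined by
$$\int_\R e^{\II uv}\,p_a(v)\,\dd v=e^{-a\Psi(u)},\qquad \Psi(u):=3^{-1/2}\,|u|^{3/2}\,(1+\II\,\mathrm{sgn}(u)).$$
It is smooth and positive \cite[Chapter 2]{Zol}, and $p_a(v)=a^{-2/3}p_1(a^{-2/3}v)$. For $a>0$ and $b\in\R$, we set
$$g(a,b):=8a\,\frac{p'_a(b/2)}{p_a(b/2)},\qquad
h(a,b):=-8a\,\frac{p'_a(-b/2)}{p_a(-b/2)}+\frac{4}{3}\,\frac{b^2}{a}.$$

\begin{theorem}
\label{main}
The function $h$ is positive, and $\int_0^t h(L^\infty_s,\dot L^\infty_s)\,\dd s<\infty$ for every $t>0$, a.s. Moreover, there is an $(\f_t)$-Brownian motion $B$ such that, for every $t\geq 0$,
\begin{equation}
\label{SDE}
\dot L^\infty_t=4\int_0^t\sqrt{L^\infty_s}\,\dd B_s+\int_0^t h(L^\infty_s,\dot L^\infty_s)\,\dd s.
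\end{equation}
In particular, $\dot L^\infty$ is a semimartingale.
\end{theorem}

Both proofs start from the work of Le Gall \cite{LG} and of Le Gall and Perkins \cite{LGP}. These papers show that the local times of super-Brownian motion, or of Brownian motion indexed by the Brownian tree, satisfy an equation like \eqref{SDE} with drift $g$ in place of $h$. In \cite{area}, which contains the only earlier proof that we know, these local times are read backwards from the top of their support. To perform this reversal, the equation is time-changed into an ergodic one-dimensional diffusion. That diffusion is reversed at last passage times of its integral, its hitting distributions are controlled by coupling, and a two-sided version of it is obtained as a projective limit.

We read the local times forwards from the bottom of their support. Let us explain why this is enough. First, re-rooting invariance shows that the resulting process still has drift $g$, under a suitable infinite measure $\bn$. Second, the law of $L^\infty$ on $[0,t]$ has a density $\Delta_t$ with respect to $\bn$. Third, the function
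\begin{equation}
\label{defH}
H(a,b):=a^2\,\exp\Big(\frac{b^3}{36a^2}\Big)\,\frac{p_a(-b/2)}{p_a(b/2)}
\end{equation}
is harmonic for the diffusion with drift $g$, and the corresponding Doob transform has drift $h$. It remains to compare $\Delta_t$ with $H$. The ratio $H(L^\infty_t,\dot L^\infty_t)/\Delta_t$ is a positive supermartingale, and by scaling its law does not depend on $t$. It is therefore constant in time, and both theorems follow. Thus $L^\infty$ is related to $\bn$ as the three-dimensional Bessel process is related to the It\^o excursion measure.

Several ingredients have earlier sources. The Markov property of local times was already transferred to volumes of balls in the Brownian sphere in \cite[Section 7]{LG}, and Lemma \ref{sphere} below is a variant of that observation. The coupling in Lemma \ref{abscont} comes from \cite{CLG} and is also used in \cite{area}. The final passage to the limit at time $0$ is done as in \cite{area}. For the growth-fragmentations that describe boundary lengths at a given height, it is known that the infinite-volume model is a martingale transform of the finite one \cite{BCK,BBCK,LGR}. This suggested looking for $H$, but is not used in the proofs. No result of \cite{area} is used either.

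Section \ref{prelim} states the published results on which we rely. Section \ref{sec:harm} studies the function $H$, and Section \ref{sec:sphere} introduces the measure $\bn$ and proves Proposition \ref{density}. The two theorems are proved in Section \ref{sec:proof}.

\section{Preliminaries}
\label{prelim}

\subsection{Two diffusion processes}

Let $E=(0,\infty)\times\R$, and let $\partial$ be a cemetery point, at which functions on $E$ are taken to vanish. If $k:E\to\R$ is smooth, the system
\begin{equation}
\label{system}
\dd Y_t=\dot Y_t\,\dd t,\qquad \dd\dot Y_t=4\sqrt{Y_t}\,\dd B_t+k(Y_t,\dot Y_t)\,\dd t
\end{equation}
has locally Lipschitz coefficients on $E$. From each $x\in E$, it thus has a unique solution $X=(Y,\dot Y)$ up to the time $\zeta\leq\infty$ when it has left every compact subset of $E$. With the convention $X_t=\partial$ for $t\geq\zeta$, this solution is a time-homogeneous Markov process. We denote its law by $\bP_x$ when $k=g$, and by $\bQ_x$ when $k=h$. Under $\bP_\partial$ and $\bQ_\partial$, the path stays at $\partial$.

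\subsection{Local times of the Brownian snake}

For $y\in\R$, let $\N_y$ be the excursion measure of the Brownian snake started at $y$, normalized as in \cite{CLG,LG,LGP} (see \cite{Zurich} for background). An excursion $\omega$ has a duration $\sigma$ and a tip function $(\wh\omega_s)_{0\leq s\leq\sigma}$, whose range is denoted by $[W_*,W^*]$. Its occupation measure $\mathcal{O}_\omega$ is the image of Lebesgue measure on $[0,\sigma]$ under the tip function. By \cite[Section VI.1]{Zurich},
\begin{equation}
\label{hit}
\N_y(W_*\leq y-r)=\frac{3}{2r^2},\qquad r>0.
\end{equation}
Brownian scaling by $\lambda>0$ multiplies spatial positions by $\lambda$ and $\sigma$ by $\lambda^4$, and it maps $\N_0$ to $\lambda^2\N_0$. We need three further facts.

\begin{enumerate}
\item[(A)] $\N_0$ a.e., $\mathcal{O}_\omega$ has a continuously differentiable density $(\ell_y)_{y\in\R}$ \cite{CM}. Moreover $W_*<0<W^*$ and $\{y:\ell_y>0\}=(W_*,W^*)$ \cite[Theorem 1.4]{Hong}.

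\item[(B)] Set $\xi_y=(\ell_y,\dot\ell_y)$ for $0\leq y<W^*$ and $\xi_y=\partial$ for $y\geq W^*$. Under $\N_0$, the conditional law of $(\xi_y)_{y\geq 0}$ given $(\ell_y)_{y\leq 0}$ is $\bP_{\xi_0}$.

Indeed, \cite[Theorem 1]{LG} states that the two sides of the origin are conditionally independent given $\xi_0$. Then \cite[Theorem 2]{LGP} states that, under $\N_0(\cdot\mid\ell_0>\delta)$ for any $\delta>0$, the process $(\ell_y,\dot\ell_y)_{y\geq0}$ solves \eqref{system} with $k=g$ until $\ell$ hits $0$. (Our $g(a,b)$ is written $g(a,b/2)$ in \cite{LGP}.)

\item[(C)] The measure $\N_0$ is invariant under re-rooting at a uniform time \cite[Theorem 2.3]{LGW}. Re-rooting at time $s$ replaces $\ell$ by $\ell_{\wh\omega_s+\cdot}$. Hence, for every measurable $\Phi\geq0$,
$$\N_0\big(\sigma\,\Phi(\ell)\big)=\N_0\Big(\int_\R \dd y\,\ell_y\,\Phi(\ell_{y+\cdot})\Big).$$
\end{enumerate}

\subsection{The Brownian plane}

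Let $Z$ be a nine-dimensional Bessel process started from $0$, and let $S_r$ be its last passage time at $r>0$. Given $Z$, let $\sum_{i\in I}\delta_{(u_i,\omega_i)}$ be a Poisson measure with intensity
$$4\,\one_{\{u\geq0\}}\,\one_{\{W_*(\omega)>0\}}\,\dd u\,\N_{Z_u}(\dd\omega).$$
The constant $4$ appears because we merge the two sides of the spine in \cite{CLG}. We use the following two results.

\begin{enumerate}
\item[(D)] The profile of distances in the Brownian plane can be constructed as $\Gamma=\sum_{i\in I}\mathcal{O}_{\omega_i}$ \cite[Section 3.2]{CLG}. By scale invariance, $\lambda^4\Gamma(\lambda^{-1}\cdot)$ has the same law as $\Gamma$, for every $\lambda>0$.

\item[(E)] Under $\N_0(\cdot\mid W_*=-r)$, the measure $\ell_{W_*+t}\,\dd t$ on $\R_+$ has the same law as $\Gamma_r:=\sum_{i:u_i\leq S_r}\mathcal{O}_{\omega_i}$ \cite[Theorem 2.1]{CLG}.
\end{enumerate}

\section{A harmonic function}
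\label{sec:harm}

The generator of \eqref{system} is $\LL_k:=b\,\partial_a+8a\,\partial_b^2+k(a,b)\,\partial_b$. We note that the function $H$ in \eqref{defH} is smooth and positive on $E$, and that
\begin{equation}
\label{scaleH}
H(\lambda^3a,\lambda^2b)=\lambda^6H(a,b),\qquad\lambda>0.
\end{equation}

\begin{lemma}
\label{harm}
We have $\LL_gH=0$, $\;h=g+16a\,\partial_b\log H$, and $h>0$ on $E$.
\end{lemma}

\begin{proof}
Write $p=p_1$. We have $u\Psi'(u)=\frac32\Psi(u)$. Since $\Psi(u)^2=\frac23\II u^3$, we also have $\Psi(u)\Psi'(u)=\II u^2$. It follows that the Fourier transforms of the tempered distributions $vp$, $(vp)'$ and $v(vp)'$ are, respectively,
$$\II\Psi'e^{-\Psi},\qquad \tfrac32\Psi e^{-\Psi},\qquad -\tfrac32(\II\Psi'+u^2)\,e^{-\Psi}.$$
That of $p''$ is $-u^2e^{-\Psi}$, and therefore
\begin{equation}
\label{ODE}
p''=\tfrac23\,v(vp)'+vp=\tfrac23\,v^2p'+\tfrac53\,vp.
\end{equation}

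Set $z=a^{-2/3}b$ and $q(z)=p(-z/2)$, and consider
$$\varphi_g(a,b):=a^{-5/3}\,p(z/2),\qquad \varphi_h(a,b):=a^{1/3}\,e^{z^3/36}\,q(z).$$
From the definitions, $H=\varphi_h/\varphi_g$, $\;g=16a\,\partial_b\log\varphi_g$ and $h=16a\,\partial_b\log\varphi_h$. This gives the second assertion.

For $\alpha\in\R$ and a smooth function $f$,
$$\LL_0\big(a^\alpha f(z)\big)=a^{\alpha-1/3}\,\big(8f''-\tfrac23z^2f'+\alpha zf\big).$$
Thus \eqref{ODE} says that $\LL_0\varphi_g=0$. It also gives $8q''=-\frac23z^2q'-\frac53zq$, so that the function $w:=q'+z^2q/12$ satisfies
\begin{equation}
\label{wprime}
w'(z)=-\frac{z}{24}\,q(z).
\end{equation}
For $f=e^{z^3/36}q$, we have $f'=e^{z^3/36}w$, and then $8f''-\frac23z^2f'=8e^{z^3/36}w'=-\frac13zf$. Hence $\LL_0\varphi_h=0$ as well. The first assertion follows from the product rule
$$\LL_0(\varphi_gH)=H\,\LL_0\varphi_g+\varphi_g\,\LL_gH.$$

Finally, $h=16a^{1/3}w(z)/q(z)$. By \eqref{wprime}, $w$ is strictly increasing on $(-\infty,0]$ and strictly decreasing on $[0,\infty)$. Its limits at $\pm\infty$ are nonnegative, because $w\geq q'$ and $q'$ vanishes at infinity by the Riemann--Lebesgue lemma. So $w>0$.
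\end{proof}

\begin{lemma}
\label{Doob}
Let $x\in E$ and $t>0$. For every nonnegative measurable function $G$ of $(X_u)_{0\leq u\leq t}$,
$$\bP_x\big(G\,H(X_t)\big)=H(x)\,\bQ_x\big(G\,\one_{\{\zeta>t\}}\big).$$
\end{lemma}

\begin{proof}
Take $n$ so large that $x\in(1/n,n)\times(-n,n)$, and let $T_n$ be the exit time from this rectangle. By It\^o's formula and Lemma \ref{harm}, $N_u:=H(X_{u\wedge T_n})/H(x)$ is a bounded positive martingale under $\bP_x$, and before $T_n$,
$$\dd N_u=4N_u\sqrt{Y_u}\,(\partial_b\log H)(X_u)\,\dd B_u.$$
By Girsanov's theorem, under $N_t\cdot\bP_x$ the process $X$ solves \eqref{system} up to time $t\wedge T_n$, with drift $g+16a\,\partial_b\log H=h$. Uniqueness gives
$$\bP_x\big(G\,H(X_t)\one_{\{T_n>t\}}\big)=H(x)\,\bQ_x\big(G\,\one_{\{T_n>t\}}\big).$$
We conclude by letting $n\to\infty$, since $H(\partial)=0$.
\end{proof}

\section{Local times seen from the minimum}
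\label{sec:sphere}

Let $\Omega$ be the set of all continuously differentiable functions $Y:\R_+\to\R_+$ such that $Y_0=\dot Y_0=0$ and $\{t:Y_t>0\}=(0,\zeta)$ for some $\zeta\in(0,\infty]$. On $\Omega$, we set $X_t=(Y_t,\dot Y_t)$ for $0<t<\zeta$ and $X_t=\partial$ for $t\geq\zeta$. We write $X^{(s)}=(X_{s+u})_{u\geq0}$ for $s>0$, and $\B_t=\sigma(Y_s:s\leq t)$. Note that $X_t$ is $\B_t$-measurable.

By (A), the function $\ell^*:=(\ell_{W_*+t})_{t\geq0}$ belongs to $\Omega$, $\N_0$ a.e. It is the density of the profile of distances from a distinguished point in the Brownian sphere. We define a $\sigma$-finite measure $\bn$ on $\Omega$ by
$$\bn(F):=\N_0\big(\sigma^{-1}F(\ell^*)\big).$$
If $\theta_\lambda Y:=(\lambda^3Y_{t/\lambda})_{t\geq0}$, the scaling property of $\N_0$ gives
\begin{equation}
\label{scalen}
\bn(F\circ\theta_\lambda)=\lambda^6\,\bn(F).
\end{equation}

Replacing $\ell$ by $\ell_{y+\cdot}$ changes neither $\sigma=\int\ell$ nor $\ell^*$, and it turns $-W_*$ into $y-W_*$. So, for any measurable $K\geq0$, we may apply (C) to $\Phi(\ell)=\sigma^{-1}K(-W_*,\ell^*)$ and substitute $r=y-W_*$, to get
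\begin{equation}
\label{reroot}
\N_0\big(K(-W_*,\ell^*)\big)=\int_0^\infty\dd r\;\bn\big(Y_r\,K(r,Y)\big).
\end{equation}
Together with \eqref{hit}, this shows that $\bn(Y_r)=3r^{-3}$ for a.e.~$r>0$, and then for every $r>0$ by \eqref{scalen}. In particular, the restriction of $\bn$ to $\{\zeta>t\}=\{Y_t>0\}$ is $\sigma$-finite on $\B_t$.

\begin{lemma}
\label{sphere}
Let $s>0$. If $F\geq0$ is $\B_s$-measurable and $G\geq0$ is measurable, then
$$\bn\big(\one_{\{\zeta>s\}}\,F\,G(X^{(s)})\big)=\bn\big(\one_{\{\zeta>s\}}\,F\,\bP_{X_s}(G)\big).$$
\end{lemma}

\begin{proof}
We may assume that $G$ vanishes on the constant path $\partial$. Then $G(X^{(s)})=0$ unless $Y>0$ on $(0,s]$. Taking $K(r,Y)=\one_{\{r<s,\,Y_r>0\}}\,Y_r^{-1}\,G(X^{(s)})$ in \eqref{reroot}, we obtain
$$s\;\bn\big(G(X^{(s)})\big)=\N_0\Big(\one_{\{s+W_*>0\}}\,\ell_0^{-1}\,G\big((\xi_{s+W_*+u})_{u\geq0}\big)\Big).$$
Condition on $(\ell_y)_{y\leq0}$, which determines $\ell_0$ and $W_*$. By (B) and the Markov property of $\bP_x$ at time $s+W_*$, the right-hand side is unchanged when $G$ is replaced by $\gamma\mapsto\bP_{\gamma(0)}(G)$. The same is then true of the left-hand side, which proves the lemma for $F=1$.

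Applied at a time $\ve\in(0,s)$, this shows that the law of $X^{(\ve)}$ under $\one_{\{\zeta>\ve\}}\cdot\bn$ is a mixture of the laws $\bP_x$. Their Markov property at time $s-\ve$ gives the lemma when $F$ is a function of $(X_u)_{\ve\leq u\leq s}$. Since $\ve$ is arbitrary, a monotone class argument under the finite measure $Y_s\cdot\bn$ completes the proof.
\end{proof}

The next lemma contains Proposition \ref{density}.

\begin{lemma}
\label{abscont}
Almost surely, $\Gamma$ has a density $L^\infty\in\Omega$, for which $\zeta=\infty$. If $t>0$ and $A\in\B_t$ are such that $\bn(A\cap\{\zeta>t\})=0$, then $\P(L^\infty\in A)=0$.
\end{lemma}

\begin{proof}
Fix $t>0$. Given $Z$, the number of indices $i$ such that $u_i>S_{2t}$ and $W_*(\omega_i)\leq t$ is Poisson. By \eqref{hit}, its mean is
$$6\int_{S_{2t}}^\infty\big((Z_u-t)^{-2}-Z_u^{-2}\big)\,\dd u\leq 96\,t\int_{S_{2t}}^\infty Z_u^{-3}\,\dd u.$$
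This is a.s.~finite, since $S_{2t}>0$ and $\E[Z_u^{-3}]=c\,u^{-3/2}$ with $c<\infty$. As $S_r\to\infty$ when $r\to\infty$, we get that, a.s.,
\begin{equation}
\label{couple}
\Gamma\hbox{ and }\Gamma_r\hbox{ coincide on }[0,t]\hbox{ for all large enough }r.
\end{equation}
By (A) and (E), for a.e.~$r$ the measure $\Gamma_r$ a.s.~has a density $L^r\in\Omega$, with $\zeta>r$. Using \eqref{couple} along a sequence of such values of $r$, for every integer $t$, we obtain the first assertion.

If $\bn(A\cap\{\zeta>t\})=0$, then $\N_0(\ell^*\in A,\,-W_*>t)=0$. By (E), we have $\P(L^r\in A)=0$ for a.e.~$r>t$. Since $A\in\B_t$, \eqref{couple} gives $\P(L^\infty\in A)=0$.
\end{proof}

\section{The Markov property and the stochastic differential equation}
\label{sec:proof}

From now on, $\P$ is the law of $L^\infty$ on $\Omega$. We identify $L^\infty$ with $Y$, so that $\f_t$ is the completion of $\B_t$. By (D), $\P$ is invariant under every $\theta_\lambda$.

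\begin{proposition}
\label{key}
For every $s>0$, the conditional law of $X^{(s)}$ given $\B_s$ under $\P$ is $\bQ_{X_s}$.
\end{proposition}

\begin{proof}
By Lemma \ref{abscont} and the Radon--Nikodym theorem, for each $t>0$ there is a $\B_t$-measurable function $\Delta_t:\Omega\to[0,\infty)$, vanishing on $\{\zeta\leq t\}$, such that $\P=\Delta_t\cdot\bn$ on $\B_t$. On the event $\{\Delta_t>0\}$, which has full $\P$-probability, we set
$$U_t:=\frac{H(X_t)}{\Delta_t}\in(0,\infty).$$

Let $0<s<t$. Since $\bn(\Delta_t\one_{\{\Delta_s=0\}})=\P(\Delta_s=0)=0$, we have $\one_{\{\Delta_t>0\}}\leq\one_{\{\Delta_s>0\}}$, $\bn$ a.e. Let $F\geq0$ be $\B_s$-measurable, and let $G\geq0$ be a measurable function of a path restricted to $[0,t-s]$. Then
\begin{align}
\E\big[F\,G(X^{(s)})\,U_t\big]
&=\bn\big(F\,G(X^{(s)})\,H(X_t)\,\one_{\{\Delta_t>0\}}\big)\nonumber\\
&\leq\bn\big(F\,G(X^{(s)})\,H(X_t)\,\one_{\{\Delta_s>0\}}\big)\nonumber\\
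&\leq\bn\big(F\,\bQ_{X_s}(G)\,H(X_s)\,\one_{\{\Delta_s>0\}}\big)
=\E\big[F\,\bQ_{X_s}(G)\,U_s\big],\label{super}
\end{align}
where the second inequality comes from Lemmas \ref{sphere} and \ref{Doob}.

We next check that the law of $U_t$ does not depend on $t$. Let $\lambda>0$. For every $\B_{\lambda t}$-measurable $F'\geq0$, the invariance of $\P$ and \eqref{scalen} give
$$\E[F'\circ\theta_\lambda]=\E[F']=\bn(F'\Delta_{\lambda t})=\lambda^{-6}\,\bn\big((F'\circ\theta_\lambda)\,(\Delta_{\lambda t}\circ\theta_\lambda)\big).$$
Every nonnegative $\B_t$-measurable function has the form $F'\circ\theta_\lambda$, and so $\Delta_{\lambda t}\circ\theta_\lambda=\lambda^6\Delta_t$, $\bn$ a.e. On the other hand, \eqref{scaleH} gives $H(X_{\lambda t})\circ\theta_\lambda=\lambda^6H(X_t)$. Hence $U_{\lambda t}\circ\theta_\lambda=U_t$, $\P$ a.s., and $U_{\lambda t}$ has the same law as $U_t$.

We now use the classical equality case of Jensen's inequality. Taking $F=e^{-U_s}$ and $G=1$ in \eqref{super}, we get $\E[e^{-U_s}U_t]\leq\E[e^{-U_s}U_s]<\infty$. Since $U_s$ and $U_t$ have the same law, it follows that
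$$\E\big[e^{-U_t}-e^{-U_s}+e^{-U_s}(U_t-U_s)\big]\leq0.$$
By strict convexity, the variable inside the expectation is nonnegative, and vanishes only if $U_t=U_s$. Thus $U_t=U_s$, $\P$ a.s.

Replacing $F$ by $F/U_s$ in \eqref{super} now yields
$$\E\big[F\,G(X^{(s)})\big]\leq\E\big[F\,\bQ_{X_s}(G)\big].$$
When $F$ is bounded and $0\leq G\leq1$, this applies to both $G$ and $1-G$, so it is an equality. As $t>s$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Markov}]
Proposition \ref{key} gives the Markov property at all positive times, with the transition kernels $\bQ_x(X_t\in\cdot)$, $x\in E$. The point $\partial$ is never reached, since $\zeta=\infty$ a.s. At time $0$, the $\sigma$-field $\f_0$ is trivial, and the process is at $(0,0)$, which it never visits again. We therefore take the law of $(L^\infty_t,\dot L^\infty_t)$ as the kernel at time $t$ from $(0,0)$. The Chapman--Kolmogorov equation at this point is again a consequence of Proposition \ref{key}.
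\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The positivity of $h$ is part of Lemma \ref{harm}. Let $s>0$. By Proposition \ref{key} and the fact that $\zeta=\infty$ a.s., the process
$$M^s_t:=\dot L^\infty_t-\dot L^\infty_s-\int_s^th(L^\infty_u,\dot L^\infty_u)\,\dd u,\qquad t\geq s,$$
is a continuous local martingale in $(\f_t)_{t\geq s}$, with quadratic variation $16\int_s^tL^\infty_u\,\dd u$. By L\'evy's theorem,
$$B^s_t:=\int_s^t\frac{\dd M^s_u}{4\sqrt{L^\infty_u}},\qquad t\geq s,$$
is a Brownian motion in this filtration.

For $0<r<s\leq t$, we have $B^r_t=B^r_s+B^s_t$ and $\E[(B^r_s)^2]=s-r$. Hence $B^s_t$ converges in $L^2$ as $s\downarrow0$. The limit $B_t$ is $\f_t$-measurable, is centered Gaussian with variance $t$, and satisfies $B_t-B_s=B^s_t$. With $B_0=0$, a continuous version of $B$ is thus an $(\f_t)$-Brownian motion, and for $0<s<t$,
$$\int_s^th(L^\infty_u,\dot L^\infty_u)\,\dd u=\dot L^\infty_t-\dot L^\infty_s-4\int_s^t\sqrt{L^\infty_u}\,\dd B_u.$$
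As $s\downarrow0$, the right-hand side tends a.s.~to $\dot L^\infty_t-4\int_0^t\sqrt{L^\infty_u}\,\dd B_u$, because $L^\infty$ and $\dot L^\infty$ are continuous on $\R_+$ and $\dot L^\infty_0=0$. Since $h>0$, the left-hand side increases to the integral over $(0,t]$. This integral is therefore finite, and \eqref{SDE} holds.
\end{proof}

\end{document}
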